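\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\renewcommand{\O}{\mathcal O}
\renewcommand{\P}{\mathbf P}
\newcommand{\A}{\mathbf A}
\newcommand{\Z}{\mathbf Z}
\newcommand{\kk}{\overline k}
\newcommand{\Kt}{\widetilde K}
\newcommand{\m}{\mathfrak m}
\newcommand{\from}{\colon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}

\title{Vector bundles and smooth covers of affine varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

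\begin{document}

\begin{abstract}
The Steinitz realization problem and the realization problem for Tschirnhausen bundles both ask which modules can be given the structure of a regular ring. We study this question over bases of arbitrary dimension. We prove that on a smooth affine variety over an infinite field, every vector bundle of large rank is the direct image of the structure sheaf of a smooth, connected, finite cover. The bound on the rank is explicit and depends only on the dimension.
\end{abstract}

\maketitle

\section{Introduction}

A finite flat cover $\phi\from X\to Y$ consists of a vector bundle $\phi_*\O_X$ on $Y$ together with a multiplication. Any bundle with a trivial summand has a square-zero multiplication, but it is much harder to find one for which $X$ is smooth. Deopurkar and Patel showed that this can always be done when $Y$ is a smooth affine curve \cite[Corollary~1.3]{DP}. They deduced it from a theorem on projective curves, and observed that the latter breaks down in higher dimensions.

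Our main result is that the affine statement holds in every dimension once the rank is large. Let $k$ be an infinite field, of any characteristic. For $n\geq 1$, set
\[
\ell(n)=\left\lfloor (1+\sqrt n)^{\sqrt n}\right\rfloor
\qquad\text{and}\qquad
d_0(n)=4n\,\ell(n)+2 .
\]

\begin{theorem}[Main]\label{thm:main}
Let $Y$ be a smooth affine variety of dimension $n$ over $k$, and let $P$ be a vector bundle on $Y$ of rank $d\geq d_0(n)$. There exist a smooth, geometrically connected variety $X$ and a finite flat map $\phi\from X\to Y$ such that $\phi_*\O_X\cong P$.
\end{theorem}

In algebraic terms, every projective module of rank at least $d_0(n)$ over the coordinate ring of $Y$ is the underlying module of a smooth domain.

Some bound on the rank is needed. For each $d\geq 3$, the conclusion fails for suitable $Y$ of large dimension (Proposition~\ref{prop:lower}). We do not claim that $d_0(n)$ is optimal. It grows more slowly than any exponential in $n$, and for direct sums of line bundles we obtain a linear bound (Proposition~\ref{prop:split}).

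The proof uses partitions of unity, and hence the hypothesis that $Y$ is affine. The theorem has consequences for projective varieties, described below, but it does not settle the realization problem for smooth projective covers.

\subsection{Motivation and related work}
Theorem~\ref{thm:main} bears on three circles of questions.

\subsubsection{The realization problem in higher dimensions}
The \emph{Tschirnhausen bundle} of $\phi$ is $E_\phi=(\phi_*\O_X/\O_Y)^\vee$. Over curves, much is known about which bundles occur. Every bundle occurs after a sufficiently positive twist \cite{DP}, and a general primitive cover of a curve of genus at least two has stable $E_\phi$ \cite{CLV}. For $Y=\P^1$, there has been substantial progress on the problem without a twist \cite{VV,FV}. Over higher dimensional bases, there are structure theorems in degree at most $5$ \cite{Mir,CE,Cas}. There is also the construction of covers from binary forms, which gives twisted symmetric powers of bundles of rank two \cite{Wood}. We know of no earlier construction of smooth covers that applies to arbitrary bundles in arbitrary dimension.

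Deopurkar and Patel ask whether all large twists of a bundle on a smooth projective variety are Tschirnhausen bundles. They show that the answer is negative for smooth covers, and ask which singularities must be allowed \cite[\S~4]{DP}. Theorem~\ref{thm:main} implies that in large degree, the singularities can be confined to any ample divisor.

\begin{corollary}\label{cor:proj}
Let $Y$ be a smooth projective variety of dimension $n$, let $D\subset Y$ be an effective ample divisor, and let $E$ be a vector bundle of rank $(d-1)$ with $d\geq d_0(n)$. For every sufficiently large $N$, the bundle $E(ND)$ is the Tschirnhausen bundle of an integral cover of $Y$ that is smooth away from the preimage of $D$.
\end{corollary}

The obstructions in \cite[Example~4.2, Proposition~4.3]{DP} are Chern classes. The next corollary shows that obstructions of this kind disappear in large degree.

\begin{corollary}\label{cor:jou}
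Let $Y$ be a smooth projective variety of dimension $n$. There is a Zariski locally trivial $\A^n$-bundle $\pi\from J\to Y$ with the following property. For every $d\geq d_0(2n)$ and every vector bundle $E$ of rank $(d-1)$ on $Y$, the bundle $\pi^*E$ is the Tschirnhausen bundle of a smooth connected cover of $J$.
\end{corollary}

Indeed, $\pi^*$ is an isomorphism on Chow rings, on $K$-theory, and, over the complex numbers, on singular cohomology. So any obstruction to the existence of a smooth cover that lies in one of these groups, and is compatible with pull-back, must vanish.

\subsubsection{The Steinitz problem}
A projective module over a Dedekind domain is determined by its rank and its determinant, or Steinitz class. The Steinitz realization problem asks whether every class comes from the ring of integers of an extension of given degree. For number fields, it was solved by Vemulapalli \cite{Vem}. For affine curves, it is the result of Deopurkar and Patel quoted above.

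In higher dimensions, the determinant must be replaced by the full class in $K_0$. Theorem~\ref{thm:main} solves the resulting problem for smooth algebras in large degree. If we weaken smoothness to the complete intersection property, then no base field or regularity is needed.

\begin{theorem}\label{thm:rings}
For every $n$, there is an integer $d_1(n)$ with the following property. Let $A$ be a Noetherian ring of dimension at most $n$. Then every finitely generated projective $A$-module of constant rank at least $d_1(n)$ is the underlying module of a commutative $A$-algebra whose fibers are local complete intersections.
\end{theorem}

\subsubsection{Moduli of algebras}
The square-zero multiplication shows that the stack of all finite flat schemes of degree $d$ is $\A^1$-equivalent to the stack of vector bundles of rank $(d-1)$ \cite{HJNTY}. The open substack of local complete intersections is more complicated: after group completion, it represents algebraic cobordism \cite{EHKSY}. That description involves Zariski localization, so it does not directly produce covers of a given base. Theorem~\ref{thm:rings} says that every bundle of large rank on an affine scheme lifts to an actual point of this substack.

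\subsection{Strategy of proof}
As in \cite{DP}, we first construct a reducible cover and then make it irreducible. Both steps are different from their counterparts for curves.
\begin{enumerate}
\item By the cancellation theorem of Bass, it suffices to realize the class of $P$ in $K_0(Y)$ by a cover of the right degree.

\item Complete intersections in projective bundles over $Y$ are smooth covers with computable classes. A finite difference argument shows that these classes generate $K_0(Y)$. We remove the negative coefficients using the nilpotence of the augmentation ideal. This realizes the class of $P$, up to trivial summands, by a disconnected cover $X$ of very large degree. (Push-forwards of intersections of divisors play a similar role for cycles in the work of Koll\'ar and Voisin \cite{KV}.)

\item If the equations are general, then the ramification in any one fiber of $X$ is bounded in terms of $n$, however large the degree. As a result, a general function maps $X$ onto a hypersurface $\{\chi=0\}\subset Y\times\A^1$ whose conductor contains a monic polynomial $q$ of bounded degree.

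\item The key step is to replace $\chi$ by a general monic polynomial $\chi'$ of degree $d$ with $\chi'\equiv\chi \pmod{q^4}$. The normalization of $\{\chi'=0\}$ is smooth and connected, and has the same class as $X$ up to trivial summands. Here $d$ may be far smaller than the degree of $X$.
\end{enumerate}
The last step rests on a known principle from singularity theory: the normalization of a hypersurface persists when the equation is changed by an element of the square of the conductor (see \cite{MP,dJvS}). We use it globally, to change the degree of a cover, and we prove the version that we need.

\subsection{Conventions}
A variety is geometrically integral over $k$. A point of a $k$-scheme means a point with values in an algebraic closure $\kk$. A \emph{cover} is a finite flat map of constant positive degree. It is \emph{smooth} if its source is smooth over $k$; the source need not be connected. The projective bundle $\P V$ parametrizes one-dimensional quotients of $V$.

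A \emph{general} element of a finite dimensional $k$-vector space $\Lambda$ is one lying in a suitable dense open subset of $\Lambda\otimes\kk$. Such elements exist because $k$ is infinite. We use Bertini's theorem in the following form, valid in every characteristic \cite[Th\'eor\`eme~6.3]{JouB}. A general hyperplane section of a smooth, locally closed subscheme of affine or projective space is smooth. It is geometrically irreducible if the subscheme is geometrically irreducible of dimension at least two.

\section{Vector bundles, their classes, and complete intersections}

In \S\,\ref{sec:stable} and \S\,\ref{sec:ci}, $Y$ is any connected, regular, Noetherian affine scheme of dimension $n\geq1$.

\subsection{Stable classes}\label{sec:stable}
Let $\Kt\subset K_0(Y)$ be the ideal of classes of rank zero. The \emph{class} of a cover $\phi\from X\to Y$ is
\[
\cl(X)=[\phi_*\O_X]-\deg\phi\ \in\ \Kt .
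\]
It is additive in disjoint unions.

We use the following standard facts. Over a Noetherian ring of dimension at most $n$, a projective module of rank greater than $n$ has a free summand of rank one \cite{Serre}, and is determined up to isomorphism by its class in $K_0$ \cite[\S~9]{Bass}. In particular, every $x\in\Kt$ can be written as
\[
x=[V_x]-(n+1)
\]
for a vector bundle $V_x$ of rank $(n+1)$. On a connected Noetherian scheme of dimension $r$ with an ample line bundle, any product of $(r+1)$ classes of rank zero vanishes \cite[V, \S~3]{FL}. Thus $\Kt^{n+1}=0$. Finally, since $Y$ is regular, every coherent sheaf has a class in $K_0(Y)$.

Write $\lambda^i$ for the exterior power operations on $K_0(Y)$, and set $\lambda_t=\sum\lambda^it^i$.

\begin{lemma}\label{lem:lambda}
Let $x\in\Kt^j$ and $i, j\geq1$. Then $\lambda^i(x)\in\Kt^j$, and $\lambda^i(-x)\equiv-\lambda^i(x)$ modulo $\Kt^{2j}$.
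\end{lemma}
\begin{proof}
The first assertion is clear for $j=1$. The class $\lambda^i(yz)$ is a universal polynomial in the $\lambda^a(y)$ and the $\lambda^b(z)$, of weight $i$ in each set of variables \cite[I, \S~1]{FL}. So the assertion follows by induction for products of $j$ elements of $\Kt$. It extends to sums of such products because $\lambda_t(y+z)=\lambda_t(y)\lambda_t(z)$. The second assertion follows from the first and the identity $\lambda_t(x)\lambda_t(-x)=1$.
\end{proof}

\subsection{Classes of complete intersections}\label{sec:ci}
Let $x\in\Kt$. The projection $p\from\P V_x\to Y$ has relative dimension $n$. Let $p_!$ be the push-forward in $K$-theory, and set $u=[\O(-1)]$. We have
\begin{equation}\label{eq:push}
p_!(u^{-1})=[V_x],\qquad p_!(1)=1,\qquad p_!(u)=\dots=p_!(u^n)=0 .
\end{equation}
For a tuple $b=(b_1,\dots,b_n)$ of positive integers, set
\[
f_b=\prod_{i=1}^n(1-u^{b_i})
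\qquad\text{and}\qquad
\Phi_b(x)=p_!(f_b)-\rk p_!(f_b).
\]
Suppose $X\subset\P V_x$ is the zero scheme of sections of $\O(b_1),\dots,\O(b_n)$, and has finite fibers over $Y$. We then call $X$ a \emph{complete intersection cover of type $(x,b)$}. The equations form a regular sequence on every fiber of $p$. So $X\to Y$ is finite and flat, its fibers are local complete intersections, and the Koszul complex gives
\[
\cl(X)=\Phi_b(x).
\]

\begin{lemma}\label{lem:odd}
If $x\in\Kt^j$, then $\Phi_b(-x)\equiv-\Phi_b(x)$ modulo $\Kt^{2j}$.
\end{lemma}
\begin{proof}
The Koszul complex of $p^*V_x\to\O(1)$ gives the relation $\sum_i(-1)^i\lambda^i(V_x)u^i=0$. Together with \eqref{eq:push}, it expresses $p_!(f_b)$ as an integer polynomial, independent of $x$, in the classes $\lambda^i(V_x)$ and $\lambda^{n+1}(V_x)^{-1}$.

We have $\lambda_t(V_x)=(1+t)^{n+1}\lambda_t(x)$. In particular, $\lambda^{n+1}(V_x)=1+\delta$, where $\delta\in\Kt$ is an integer linear combination of $\lambda^1(x),\dots,\lambda^{n+1}(x)$. Its inverse is $\sum_{i=0}^n(-\delta)^i$. Therefore $p_!(f_b)$ is an integer polynomial in $\lambda^1(x),\dots,\lambda^{n+1}(x)$ that does not depend on $x$. Its constant term is the rank of $p_!(f_b)$, so $\Phi_b(x)$ is such a polynomial without constant term. Now apply Lemma~\ref{lem:lambda}.
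\end{proof}

\begin{proposition}\label{prop:generate}
Let $x\in\Kt^j$, and let $a_1,\dots,a_n$ be any positive integers. Then $x$ is congruent modulo $\Kt^{2j}$ to a finite sum of classes of the form $\Phi_b(x)$ or $\Phi_b(-x)$, where $a_i\leq b_i\leq a_i+n+1$ for all $i$.
\end{proposition}
\begin{proof}
Let $G\subset K_0(\P V_x)$ be the subgroup generated by the $f_b$ with $b$ in the stated range. Set $a=\sum a_i$. Expanding the left side of
\[
\prod_{i=1}^n\left((1-u^{c_i+1})-(1-u^{c_i})\right)=u^{c_1+\dots+c_n}(1-u)^n
\]
for $c=(a_1+s,a_2,\dots,a_n)$ shows that $u^{a+s}(1-u)^n\in G$ for $0\leq s\leq n$.

Any $(n+1)$ consecutive powers of $u$ form a $\Z$-basis of $\Z[u,u^{-1}]/(1-u)^{n+1}$. Also, $(1-u)^{2n+1}=0$ in $K_0(\P V_x)$, since $\P V_x$ has dimension $2n$. It follows that $u^{-1}(1-u)^n\in G$. By \eqref{eq:push}, we have
\[
p_!\left(u^{-1}(1-u)^n\right)=[V_x]-n=x+1 .
\]
Hence $x$ is an integer linear combination of the $\Phi_b(x)$. By Lemma~\ref{lem:odd}, we may replace each term $-\Phi_b(x)$ by $\Phi_b(-x)$ without changing the sum modulo $\Kt^{2j}$.
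\end{proof}

\subsection{Multiplicities in general families}
In a general $n$-parameter family of systems of equations, the multiplicity of a solution is bounded in terms of $n$, whatever the degrees of the equations. Estimates of this kind are known, and sharper asymptotics are due to Pukhlikov \cite{Puk}. We give a short proof of a version that holds in every characteristic.

Set $\ell=\ell(n)$. The function $\kappa\mapsto(1+n/\kappa)^\kappa$ is increasing, so
\begin{equation}\label{eq:ell}
\left\lfloor(1+n/\kappa)^\kappa\right\rfloor\leq\ell
\qquad\text{for }1\leq\kappa\leq\sqrt n .
\end{equation}
In particular, $\ell\geq n+1$. Let $Q=\kk[x_1,\dots,x_n]/(x_1,\dots,x_n)^{\ell+1}$, with maximal ideal $\m$.

\begin{lemma}\label{lem:mult}
The closed subset
\[
Z=\left\{(g_1,\dots,g_n)\in\m^{\oplus n}\ \middle|\ \dim Q/(g_1,\dots,g_n)>\ell\right\}
\]
has codimension greater than $n$ in $\m^{\oplus n}$.
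\end{lemma}
\begin{proof}
Suppose $Z_0$ is an irreducible component of codimension at most $n$. Let $\kappa\geq 1$ be the corank of the Jacobian matrix at the origin of a general element of $Z_0$. Square matrices of corank $\kappa$ have codimension $\kappa^2$, so $\kappa\leq\sqrt n$.

The connected group $\GL_n\times\Aut Q$ acts by changing the equations and the coordinates. It preserves $Z$, and hence $Z_0$. So $Z_0$ contains an element of the form $(g_1,\dots,g_\kappa,x_{\kappa+1},\dots,x_n)$. Scaling the first $\kappa$ equations to zero, we see that it contains $(0,\dots,0,x_{\kappa+1},\dots,x_n)$. Therefore $Z_0$ meets the affine subspace
\[
W=\left\{(h_1(x_1),\dots,h_\kappa(x_\kappa),x_{\kappa+1},\dots,x_n)\ \middle|\ h_i(0)=0,\ \deg h_i\leq n+1\right\},
\]
and every component of $Z_0\cap W$ has codimension at most $n$ in $W$.

Take a general element of such a component. The condition $h_i=0$ has codimension $(n+1)$, so each $h_i$ is non-zero. Let $e_i$ be its order of vanishing at $0$. Prescribing these orders is a condition of codimension $\sum(e_i-1)$, so $\sum e_i\leq n+\kappa$. The colength of the corresponding ideal is at most
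\[
e_1\cdots e_\kappa\leq(1+n/\kappa)^\kappa .
\]
By \eqref{eq:ell}, it is at most $\ell$, contrary to the definition of $Z$.
\end{proof}

Suppose that $n$ power series vanish at the origin and that their $\ell$-jet does not lie in $Z$. By Nakayama's lemma, the ideal they generate contains the $\ell$th power of the maximal ideal. So it has colength at most $\ell$.

\section{Proof of the main theorem}

Until \S\,\ref{sec:applications}, $Y=\Spec A$ is a smooth affine variety of dimension $n\geq 1$ over $k$. Fix generators $y_1,\dots,y_r$ of the $k$-algebra $A$.

We use the following dimension count several times. Let $\Lambda$ be a finite dimensional vector space and $\Sigma\subset Y\times\Lambda$ a constructible set whose fiber over each point of $Y$ has codimension greater than $n$. Then $\Sigma$ does not dominate $\Lambda$, so it is disjoint from $Y\times\{v\}$ for general $v\in\Lambda$.

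\subsection{The stable case with disconnected covers}
We first realize every class, allowing the cover to be disconnected and of uncontrolled degree. What we do control is the \emph{defect} of $\phi\from X\to Y$, defined as
\[
\max_{y\in Y(\kk)}\left(\deg\phi-\#\phi^{-1}(y)\right).
\]

\begin{proposition}\label{prop:disconnected}
For every $x\in\Kt$, there is a smooth, generically \'etale cover $X\to Y$ with $\cl(X)=x$ whose defect is at most $n(\ell-1)$.
\end{proposition}
\begin{proof}
Apply Proposition~\ref{prop:generate} to $x$ with $j=1$, then to the remainder with $j=2$, then with $j=4$, and so on. Since $\Kt$ is nilpotent, we obtain a finite expression
\[
x=\sum_\alpha\Phi_{b^\alpha}(x_\alpha),
\]
in which we can take every entry of every $b^\alpha$ to be at least $\max(\ell,2n+1)$. We may assume that the sum is non-empty, since $\Phi_b(0)=0$. Set $V_\alpha=V_{x_\alpha}$.

For each $\alpha$ and $i$, choose a finite dimensional $k$-subspace of $H^0(\P V_\alpha,\O(b^\alpha_i))$ that generates it as an $A$-module. Let $\Lambda_{\alpha,i}$ be the span of its products with $1,y_1,\dots,y_r$. The linear system $\Lambda_{\alpha,i}$ defines a locally closed embedding of $\P V_\alpha$. Take a general element of $\Lambda=\bigoplus\Lambda_{\alpha,i}$, let $X_\alpha\subset\P V_\alpha$ be the zero scheme of the corresponding $n$ forms, and set $X=\bigsqcup X_\alpha$. By Bertini's theorem, $X$ is smooth.

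For each point $y$, the space $\Lambda\otimes\kk$ surjects onto the space of all tuples of forms of the given degrees on the fibers $(\P V_\alpha)_y\cong\P^n$. We examine two conditions on such tuples.
\begin{enumerate}
\item \emph{The zero scheme has a local ring of length greater than $\ell$, possibly infinite.} Forms of degree at least $\ell$ have arbitrary $\ell$-jets at a point. At a given point of $\P^n$, vanishing imposes $n$ conditions, and by Lemma~\ref{lem:mult} the condition on the length imposes at least $(n+1)$ more. Letting the point vary, we get codimension at least $(n+1)$.

\item \emph{The zero schemes have, in total, $s$ or more points at which the Jacobian determinant vanishes}, where $1\leq s\leq n+1$. Forms of degree at least $2s-1$ have arbitrary $1$-jets at $s$ distinct points. Each point imposes $(n+1)$ conditions and moves in $n$ dimensions. So we get codimension at least $s$.
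\end{enumerate}
By the dimension count, neither (1) nor the case $s=n+1$ of (2) occurs over any point of $Y$. Thus each $X_\alpha$ is a complete intersection cover of type $(x_\alpha,b^\alpha)$, and $\cl(X)=x$. Each fiber of $X$ has at most $n$ non-reduced points, each of length at most $\ell$. This gives the bound on the defect. Finally, the case $s=1$ of (2), applied over one fixed point of $Y$, shows that $X\to Y$ is generically \'etale.
\end{proof}

\subsection{Changing the degree}
We now make the cover connected and adjust its degree.

\begin{proposition}[Key]\label{prop:key}
Let $X\to Y$ be a smooth, generically \'etale cover of defect at most $\nu$. For every $d\geq4(\nu+n)+2$, there is a smooth, geometrically connected cover $X'\to Y$ of degree $d$ with $\cl(X')=\cl(X)$.
\end{proposition}

Note that the degree of $X$ does not enter the bound. The proof occupies the remainder of this subsection. Set
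\[
X=\Spec B,\qquad e=\deg(X/Y),\qquad m=\nu+n,\qquad R=A[t],
\]
and let $F$ be the fraction field of $A$. An element $z\in B$ makes $B$ an $R$-algebra by $t\mapsto z$. Let $\chi\in R$ be the characteristic polynomial of multiplication by $z$. It is monic of degree $e$.

\begin{lemma}\label{lem:conductor}
We can choose $z$ so that $R/\chi\to B$ is injective and its cokernel $M$ is annihilated by a monic polynomial $q\in R$ of degree $m$ that is coprime to $\chi$ in $F[t]$.
\end{lemma}
\begin{proof}
Let $\Lambda\subset B$ be a finite dimensional $k$-subspace that generates $B$ as an $A$-module, and let $z\in\Lambda$ be general. If the fiber over $y$ has $s$ points, then evaluation gives a surjection $\Lambda\otimes\kk\to\kk^{\,s}$. The vectors with fewer than $(s-n)$ distinct entries have codimension greater than $n$. By the dimension count, $z$ takes at least $s-n\geq e-m$ distinct values on every fiber.

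Since $z$ is general, it also separates the points of one fixed \'etale fiber. So $R/\chi\to B$ becomes an isomorphism over $F$. It is therefore injective, and $M$ is a torsion $A$-module.

The subalgebra generated by $z$ in the fiber of $B$ at any point has dimension at least $(e-m)$. So every fiber of $M$ has dimension at most $m$, and $M$ is locally generated over $A$ by $m$ elements. By the Cayley--Hamilton theorem, there are $s_1,\dots,s_h\in A$ generating the unit ideal, and monic polynomials $q_i\in A[1/s_i][t]$ of degree $m$ that annihilate $M[1/s_i]$. For large $N$, the polynomial $s_i^Nq_i$ lies in $R$ and annihilates $M$. Choose $c_i\in A$ with $\sum c_is_i^N=1$. Then
\[
q_0=\sum c_is_i^Nq_i
\]
is monic of degree $m$ and annihilates $M$.

Finally, let $a\in A$ be a non-zero element that annihilates $M$. For all but finitely many $c\in k$, the polynomial $q=q_0+ca$ has no root in common with $\chi$.
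\end{proof}

Fix $z$ and $q$ as in Lemma~\ref{lem:conductor}. Then $q$ is a non-zero-divisor in $B$, and $qB$ is an ideal of $R/\chi$. Let $I\subset R$ be its preimage. The ideal $I$ contains $q$ and $\chi$. Division by $q$ gives isomorphisms of $R$-modules
\begin{equation}\label{eq:B}
I/\chi R\cong B
\qquad\text{and}\qquad
I/(q,\chi)\cong M .
\end{equation}
The fact that $B$ is a ring is expressed as follows. For all $f,g\in I$, there exist $w\in I$ and $v\in R$ such that
\begin{equation}\label{eq:ring}
fg=qw+\chi v .
\end{equation}
Under \eqref{eq:B}, the product of the classes of $f$ and $g$ is the class of $w$, and the unit is the class of $q$.

Let $\chi'\in R$ be any monic polynomial of degree $d$ of the form
\[
\chi'=\chi-q^4\theta,\qquad\theta\in R .
\]
Then $\chi'\in I$. Also, $\chi'$ is coprime to $q$ in $F[t]$, so $q$ is a non-zero-divisor in the free $A$-module $R/\chi'$. Set
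\[
B'=\left\{f/q\ \middle|\ f\in I\right\}\ \subset\ (R/\chi')[1/q].
\]
Division by $q$ identifies $I/\chi'R$ with $B'$. In particular, $B'$ is a finite torsion-free $A$-module containing $R/\chi'$.

\begin{lemma}\label{lem:surgery}
The module $B'$ is a subring of $(R/\chi')[1/q]$, and the following hold.
\begin{enumerate}
\item We have $B'[1/q]=(R/\chi')[1/q]$.
\item There is an isomorphism of $R$-algebras $B'/q^2B'\cong B/q^2B$.
\item There is an exact sequence $0\to R/\chi'\to B'\to M\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Equation \eqref{eq:ring} can be rewritten as
\begin{equation}\label{eq:ring2}
fg=q\left(w+q^3\theta v\right)+\chi'v .
\end{equation}
Since $q\in I$, the element $w+q^3\theta v$ lies in $I$. So $B'$ is closed under multiplication. Assertion (1) is clear.

We have $\chi-\chi'\in q^2I$. Therefore
\[
B/q^2B\cong I/(q^2I+\chi R)=I/(q^2I+\chi'R)\cong B'/q^2B'
\]
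as $R$-modules. On both sides, the unit is the class of $q$. By \eqref{eq:ring} and \eqref{eq:ring2}, the two products of $f$ and $g$ differ by $q^3\theta v$, which lies in $q^2I$. This proves (2).

The quotient of $B'$ by $R/\chi'$ is $I/(q,\chi')$. Since $(q,\chi')=(q,\chi)$, assertion (3) follows from \eqref{eq:B}.
\end{proof}

Thus $\Spec B'$ agrees with $X$ to first order along $\{q=0\}$, and is the hypersurface $\{\chi'=0\}$ elsewhere. It remains to choose $\chi'$.

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Since $q$ is monic, we can divide $\chi$ by $q^4$ in $R$. Let $\rho$ be the remainder, which has degree less than $4m$. Choose general constants $c,c_0,\dots,c_r\in k$ and set
\[
\chi'=\rho+q^4\left(t^{d-4m}+ct+c_0+c_1y_1+\dots+c_ry_r\right).
\]
As $d-4m\geq2$, this polynomial is monic of degree $d$. It is congruent to $\chi$ modulo $q^4$. Let $B'$ be the ring constructed above, and set $X'=\Spec B'$. Since $B'$ is finite and torsion-free over $A$, every irreducible component of $X'_{\kk}$ has dimension $n$.

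Let $U\subset Y\times\A^1$ be the open set where $q\neq0$. It is a smooth variety of dimension $n+1\geq2$. The functions
\[
y_1,\ \dots,\ y_r,\quad t,\quad t^{d-4m}+\rho/q^4
\]
define a locally closed embedding of $U$ in an affine space. By Lemma~\ref{lem:surgery}(1), the open subset $\{q\neq0\}$ of $X'$ is a general hyperplane section of $U$. By Bertini's theorem, it is smooth and geometrically irreducible. It is dense in $X'$ because $q$ is a non-zero-divisor in $B'$. So $X'$ is geometrically irreducible.

Now consider a point of $X'$ at which $q$ vanishes. There $q^2$ lies in the square of the maximal ideal, so the Zariski tangent space depends only on $B'/q^2B'$. By Lemma~\ref{lem:surgery}(2), it is isomorphic to the tangent space of $X$ at the corresponding point, which has dimension $n$. Hence $X'$ is smooth at this point as well.

A finite surjective map between smooth varieties is flat, so $X'\to Y$ is a cover of degree $d$. By Lemma~\ref{lem:conductor} and Lemma~\ref{lem:surgery}(3), we have
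\[
[B]=e+[M]\qquad\text{and}\qquad[B']=d+[M]
\]
in $K_0(Y)$. Therefore $\cl(X')=[M]=\cl(X)$.
\end{proof}

\subsection{The general case}
We combine the two constructions.

\begin{theorem}\label{thm:class}
Let $x\in\Kt$ and $d\geq d_0(n)$. There is a smooth, geometrically connected cover $X\to Y$ of degree $d$ with $\cl(X)=x$. Consequently, every vector bundle of rank $d$ on $Y$ is isomorphic to $\phi_*\O_X$ for such a cover, and every vector bundle of rank $(d-1)$ is the Tschirnhausen bundle of such a cover.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:disconnected} gives a smooth, generically \'etale cover of class $x$ and defect at most $\nu=n(\ell-1)$. We have $4(\nu+n)+2=d_0(n)$, so the first assertion follows from Proposition~\ref{prop:key}.

Given $P$ of rank $d$, take $x=[P]-d$. Then $\phi_*\O_X$ and $P$ have the same class in $K_0(Y)$. Their rank is greater than $n$, so they are isomorphic. Given $E$ of rank $(d-1)$, take $x=[E^\vee]-(d-1)$. Since $d-1>n$, the same argument shows that $\phi_*\O_X/\O_Y\cong E^\vee$.
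\end{proof}

This proves Theorem~\ref{thm:main}.

\subsection{Projective varieties and Noetherian rings}\label{sec:applications}
We turn to the other statements in the introduction.

\begin{proof}[Proof of Corollary~\ref{cor:proj}]
The variety $U=Y\setminus D$ is smooth and affine. By Theorem~\ref{thm:class}, the bundle $E|_U$ is the Tschirnhausen bundle of a smooth connected cover of $U$. Since $U$ is affine, the unit of this cover splits off. We get an algebra structure on $\O_U\oplus E^\vee|_U$, given by two maps
\[
\Sym^2E^\vee|_U\to\O_U
\qquad\text{and}\qquad
\Sym^2E^\vee|_U\to E^\vee|_U .
\]
For some $N_0\geq 0$, they extend to maps from $\Sym^2E^\vee$ to $\O_Y(N_0D)$ and $E^\vee(N_0D)$. For $N\geq N_0$, the sheaf $\O_Y\oplus E^\vee(-ND)$ is then closed under multiplication. It is a sheaf of subrings of the function field of the cover, so its relative spectrum is integral. This spectrum is the required cover of $Y$.
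\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:jou}]
We use Jouanolou's construction \cite{JouK}. Let $J_n\subset\P^n\times(\P^n)^\vee$ be the complement of the incidence divisor. It is affine, and it is a Zariski locally trivial $\A^n$-bundle over $\P^n$. Choose a finite map $Y\to\P^n$ and set $J=Y\times_{\P^n}J_n$. Then $J$ is a smooth affine variety of dimension $2n$, and Theorem~\ref{thm:class} applies to it.
\end{proof}

To prove Theorem~\ref{thm:rings}, we need a substitute for general position over $\Z$. We use the following special case of a theorem of Gabber, Liu, and Lorenzini \cite[Theorem~5.1]{GLL}. Let $V$ be a vector bundle on a Noetherian affine scheme $S$, and let $T_1,\dots,T_h\subset\P V$ be closed subschemes. For every sufficiently large $b$, there is a section of $\O(b)$ whose zero scheme contains no positive dimensional irreducible component of any fiber of any $T_i\to S$.

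\begin{proof}[Proof of Theorem~\ref{thm:rings}]
We may assume that $n\geq1$. Let $S$ be the $\Z$-scheme of idempotent $2n\times2n$ matrices of rank $n$. It is connected, regular, and affine, of dimension $n'=2n^2+1$.

We claim that every class $x$ of rank zero on $S$ is a sum of classes of complete intersection covers. Apply the theorem just quoted to $\P V_x$ and $\P V_{-x}$. We get an integer $a_1$ and, for each $b_1\in[a_1,a_1+n'+1]$, a hypersurface of degree $b_1$ in each of these bundles with fibers of dimension $(n'-1)$. Apply the theorem again to these finitely many hypersurfaces to choose $a_2$, and continue. After $n'$ steps, we have complete intersection covers of types $(x,b)$ and $(-x,b)$ for all $b$ with $a_i\leq b_i\leq a_i+n'+1$. If $x\in\Kt^j$, then by Proposition~\ref{prop:generate} a sum of their classes agrees with $x$ modulo $\Kt^{2j}$. The claim follows by repeating the argument for the remainder.

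Let $W$ be the image of the universal idempotent. By the claim, there is a cover $X\to S$ with local complete intersection fibers and $\cl(X)=[W]-n$. Let $e$ be its degree, and set $d_1(n)=\max(e,n+1)$.

Now let $P$ be a projective $A$-module of rank $d\geq d_1(n)$. By Serre's theorem, $P\cong P_0\oplus A^{d-n}$, where $P_0$ has rank $n$. By Forster's theorem \cite{For}, $P_0$ is generated by $2n$ elements. So it is the pull-back of $W$ along a map $\Spec A\to S$. Let $\Spec B$ be the pull-back of $X$. The product algebra $B\times A^{d-e}$ has local complete intersection fibers and the same class as $P$ in $K_0(A)$. Since $d>n$, its underlying module is isomorphic to $P$.
\end{proof}

\section{Lower degrees}

In this section, we discuss how far the bound $d_0(n)$ can be lowered. It must tend to infinity with $n$. The following is the argument of \cite[Proposition~4.3]{DP}, transported to an affine variety.

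\begin{proposition}\label{prop:lower}
Let $d\geq3$ and $n\geq d^2(d-1)$. There is a vector bundle of rank $d$ on a smooth affine variety of dimension $n$ that has a trivial summand of rank one, but is not isomorphic to $\phi_*\O_X$ for any smooth cover.
\end{proposition}
\begin{proof}
Set $s=d\binom d2$. Let $Y=J_s\times\A^{n-2s}$, where $J_s\to\P^s$ is as in the proof of Corollary~\ref{cor:jou}. The Chow ring of $Y$ is $\Z[h]/h^{s+1}$, where $h$ is the first Chern class of the pull-back $L$ of $\O(1)$.

Suppose $\phi\from X\to Y$ is a cover with $\phi_*\O_X\cong\O_Y\oplus(L^\vee)^{\oplus(d-1)}$. Its Tschirnhausen bundle $E$ has the same class as $L^{\oplus(d-1)}$ in $K_0(Y)$. After splitting off the unit, we can view the multiplication as a section of $\left(\Sym^2E^\vee\right)^\vee\otimes(\O_Y\oplus E^\vee)$. This bundle has rank $s$, and its top Chern class is $2^{\binom d2}h^s\neq0$. So the section vanishes at some point. The fiber of $\phi$ over that point is
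\[
\Spec\kk[x_1,\dots,x_{d-1}]/(x_1,\dots,x_{d-1})^2,
\]
which is not a local complete intersection. Therefore $X$ is not smooth.
\end{proof}

Proposition~\ref{prop:key} is linear in the defect. Our bound fails to be polynomial only because of the points of high multiplicity on general complete intersections. When a class can be realized with milder ramification, the bound improves accordingly.

\begin{proposition}\label{prop:split}
Let $Y$ be a smooth affine variety of dimension $n\geq 1$ and let $d\geq8n+2$. For any line bundles $L_1,\dots,L_{d-1}$ on $Y$, the bundle $L_1\oplus\dots\oplus L_{d-1}$ is the Tschirnhausen bundle of a smooth, geometrically connected cover.
\end{proposition}
\begin{proof}
Let $v$ be the tautological section on the total space of $L_i$. Let $X_i$ be the double cover defined by $v^2+\alpha_iv+\beta_i=0$. Here $\alpha_i$ and $\beta_i$ are general elements of sufficiently large finite dimensional spaces of sections of $L_i$ and $L_i^{2}$. Each $X_i$ is smooth by Bertini's theorem, and $\cl(X_i)=[L_i^\vee]-1$.

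Over a given point of $Y$, the equations $\alpha_i^2-4\beta_i=0$ impose independent conditions of codimension one. So each $X_i$ is generically \'etale, and at most $n$ of them are branched over any one point. Thus $\bigsqcup X_i$ has defect at most $n$. Apply Proposition~\ref{prop:key}, followed by cancellation.
\end{proof}

\subsection{Remaining questions}
Deopurkar and Patel ask whether their theorem holds whenever $\dim Y\leq d$ \cite[\S~4]{DP}. Proposition~\ref{prop:split} suggests an affine version.

\begin{question}
Does Theorem~\ref{thm:main} hold with $d_0(n)$ replaced by a linear function of $n$?
\end{question}

By Proposition~\ref{prop:key}, it would suffice to realize every class in $\Kt$ by a smooth, generically \'etale cover of any degree whose defect is bounded linearly in $n$.

The projective problem in large degree remains open here. By Corollary~\ref{cor:jou}, a negative answer to the following question could not be proved by an obstruction that is compatible with pull-back and invariant under affine bundles.

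\begin{question}
Let $Y$ be a smooth projective variety and $E$ a vector bundle whose rank is large compared to $\dim Y$. Is every sufficiently positive twist of $E$ the Tschirnhausen bundle of a smooth cover?
\end{question}

\end{document}
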